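# The vanishing viscosity selection problem for Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Tran and Yu recently showed that solutions of the ergodic Hamilton–Jacobi equation with viscosity $-\varepsilon\Delta$ need not converge as $\varepsilon\to0$. We prove that with viscosity $\varepsilon(-\Delta)^{\sigma/2}$, $0<\sigma<2$, they converge for every Tonelli Hamiltonian, with no assumption on the Aubry set. We characterize the limit and find the exact Hölder regularity needed for convergence. For mechanical Hamiltonians, convergence persists when a Laplacian is added to the jump operator. We also answer a question of Wang and Zhang on proportional vanishing discount and viscosity: the limit exists for every mechanical Hamiltonian with $C^2$ potential, but not for every Tonelli Hamiltonian.

## 1. Introduction

Let $H\in C(\mathbb T^n\times\mathbb R^n)$ be convex and coercive in $p$. There is a unique $c_0$ for which $H(x,Du)=c_0$ has viscosity solutions. Write $\mathcal S$ for the set of these solutions. In general they are not unique up to constants. The selection problem of Jauslin, Kreiss and Moser [JKM] asks whether the solutions of
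$$H(x,Du_\varepsilon)-\varepsilon\Delta u_\varepsilon=c_\varepsilon,\qquad u_\varepsilon(0)=0,\tag{1}$$
converge as $\varepsilon\to0$. A closely related problem concerns
$$\lambda v+H(x,Dv)-\varepsilon\Delta v=c_0,\qquad \lambda,\varepsilon\to0.\tag{2}$$

We call $H$ *Tonelli* if it is $C^2$ and superlinear with $D^2_pH>0$, and *mechanical* if $H=\frac12|p|^2-V(x)$.

### Previous results

* Convergence in (1) is known when the Aubry set consists of finitely many hyperbolic orbits, exactly one of which minimizes a local invariant [JKM, Bes, AIPS].
* Liu, Tran and Yu [LTY] showed that convergence in (1) can fail for mechanical $H$ with $V\in C^k(\mathbb T)$, for any finite $k$.
* Tu and Zhang [TZ] proved $c_\varepsilon-c_0=O(\varepsilon)$ in the Tonelli case.
* For $\varepsilon=0$, convergence in (2) is the theorem of Davini, Fathi, Iturriaga and Zavidovique [DFIZ]. Davini and Ishii [DI] extended it to equations containing a fixed nonlocal operator.
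* Wang and Zhang [WZ] proved convergence in (2) for Tonelli $H$ when $\varepsilon=o(\lambda)$. They posed the case $\varepsilon=O(\lambda)$ as an open problem.
* Mitake, Ni and Tran [MNT] proved convergence for $\lambda=\alpha\varepsilon$ when $H$ is mechanical with finitely many nondegenerate wells. Their limit depends on $\alpha$, so the ratio must be fixed in the Wang–Zhang question.

Vanishing fractional viscosity has been studied for problems whose limit has a unique solution [DrI, G]. I know of no earlier selection theorem for it in the ergodic problem.

### Setting

Put $\delta_zu(x)=u(x+z)+u(x-z)-2u(x)$. For a symmetric Borel measure $\nu\ge0$ on $\mathbb R^n\setminus\{0\}$, let
$$\mathcal Lu(x)=-\tfrac12\int\delta_zu(x)\,\nu(dz).$$
We study
$$H(x,Du_\varepsilon)+\varepsilon\mathcal Lu_\varepsilon=c_\varepsilon,\qquad u_\varepsilon(0)=0.\tag{3}$$
Fix $\beta\in[0,2]$ and set $\gamma=1+\beta/2$. We use two hypotheses.

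**(H$_\beta$)** $H$ is continuous, convex and coercive in $p$. For each $R$ there are $\theta,K>0$ such that, for all $x,z$ and all $|p|,|q|\le R$,
$$H(x+z,p+q)+H(x-z,p-q)-2H(x,p)\ge\theta|q|^2-K|z|^\beta.\tag{4}$$

**(N$_\gamma$)** $\int\min(1,|z|^\gamma)\,d\nu<\infty$, and $\operatorname{supp}\nu$ projects onto a dense subset of $\mathbb T^n$.

With the convention $|z|^0=1$, inequality (4) is automatic for $\beta=0$. Tonelli Hamiltonians satisfy (H$_2$) by Taylor's formula. Mechanical Hamiltonians with $V\in C^\beta$ satisfy (H$_\beta$).

The operator $(-\Delta)^{\sigma/2}$ satisfies (N$_\gamma$) when $\sigma<\gamma$. Lebesgue measure on $[-\frac12,\frac12]^n$ satisfies it for every $\gamma$, and gives $\mathcal Lu=u-\int u$.

Let $\mathcal M$ be the compact set of probability measures $\mu$ on $\mathbb T^n$ such that
$$\int H(x,D\varphi)\,d\mu\ge c_0\quad\text{for all }\varphi\in C^1(\mathbb T^n).$$
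This is the dual description of the projected Mather measures, and the only one we use.

### New results

**Theorem A.** Assume (H$_\beta$) and (N$_\gamma$). For small $\varepsilon>0$, problem (3) has a unique continuous viscosity solution $(u_\varepsilon,c_\varepsilon)$. The functional
$$J(w)=\sup_{\mu\in\mathcal M}\int\mathcal Lw\,d\mu\in(-\infty,\infty],\qquad w\in\mathcal S,$$
has exactly one minimizer $u_*$ with $u_*(0)=0$, and $J(u_*)$ is finite. As $\varepsilon\to0$,
$$u_\varepsilon\to u_*\ \text{uniformly},\qquad c_\varepsilon=c_0+\varepsilon J(u_*)+o(\varepsilon).$$

Thus $(-\Delta)^{\sigma/2}$ selects a solution for every Tonelli $H$ when $\sigma<2$, and for every continuous convex coercive $H$ when $\sigma<1$. The case $\mathcal Lu=u-\int u$ recovers the convergence theorem of [DFIZ] on the torus.

The condition $\beta>2\sigma-2$ is sharp.

**Theorem B.** Let $1\le\sigma<2$, $n\ge1$ and $\mathcal L=(-\Delta)^{\sigma/2}$. There is a mechanical $H$ with $V\in C^{2\sigma-2}(\mathbb T^n)$ for which (3) is uniquely solvable for all $\varepsilon\in(0,1]$, but $u_\varepsilon$ does not converge.

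For mechanical $H$ we normalize $\min V=0$, so that $c_0=0$. Put $A=\{V=0\}$, and let $d_V$ be the pseudodistance with length element $\sqrt{2V}\,|dx|$.

**Theorem C.** Let $V\in C^2(\mathbb T^n)$ and assume (N$_2$). Put $g=\operatorname{tr}\sqrt{D^2V}$ on $A$. The problem
$$\tfrac12|Du_\varepsilon|^2-V-\varepsilon\Delta u_\varepsilon+\varepsilon\mathcal Lu_\varepsilon=c_\varepsilon,\qquad u_\varepsilon(0)=0,\tag{5}$$
has a unique classical solution. The conclusions of Theorem A hold with
$$J(w)=\max_A(\mathcal Lw-g).$$
Moreover, for fixed $\alpha>0$ and $\lambda=\alpha\varepsilon$, the solutions of (2) converge uniformly to
$$v^*(x)=\min_{y\in A}\{g(y)/\alpha+d_V(y,x)\}.$$

This extends the formula of [MNT] to arbitrary zero sets and degenerate Hessians. It also shows that adding any positive multiple of a fractional Laplacian to $-\Delta$ restores convergence in the example of [LTY].

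**Theorem D.** Fix an integer $k\ge2$ and $\alpha>0$.

(a) There are a smooth vector field $b$ and $V\in C^k(\mathbb T^2)$ such that the Tonelli Hamiltonian $H=\frac12|p|^2-b\cdot p-V$ has $c_0=0$, and the solutions of (2) with $\lambda=\alpha\varepsilon$ do not converge, even modulo constants.

(b) There is also a Hamiltonian of this form, with $c_0=0$, for which $c_\varepsilon/\varepsilon$ in (1) has no limit.

### Method and credit

The starting point is an idea of Barles and Topp [BT]. A coercive gradient term can force more regularity than the order of the nonlocal operator, which then behaves like a continuous term of order zero. They combine this with a strong maximum principle, going back to Coville and Ciomaga, that uses only the support of the measure.

Neither ingredient needs ellipticity, so both survive as $\varepsilon\to0$. The strong maximum principle then gives uniqueness at order $\varepsilon$, although the limit equation has none. To reach orders $\sigma\ge1$, we replace Lipschitz bounds by opposite one-sided bounds on solutions and on test functions.

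Testing against Mather measures follows [DFIZ]. Regularization by the forward Lax–Oleinik operator follows [F, Ber], and the semiconcavity arguments adapt [IL, CS]. Both counterexamples use perturbations that alternate across scales, as in [LTY]. Theorem D is motivated by the behavior of noise near heteroclinic cycles [Ba].

## 2. Preliminaries and uniform estimates

A continuous $u$ is a viscosity subsolution of $H(x,Du)+\varepsilon\mathcal Lu=f$ if
$$H(x,D\varphi(x))+\varepsilon\mathcal Lu(x)\le f(x)$$
whenever a $C^2$ function $\varphi$ touches $u$ locally from above at $x$. At such a point $\mathcal Lu(x)\in(-\infty,\infty]$ is defined. Supersolutions are defined symmetrically. This is equivalent to the usual definition [DI, §2].

If a continuous function $\phi$ has a global maximum at $\bar x$, then (N$_\gamma$) gives
$$\mathcal L\phi(\bar x)=\int(\phi(\bar x)-\phi(\bar x+z))\,d\nu\ge0,\quad\text{with equality only if $\phi$ is constant.}\tag{6}$$

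Say that $H$ satisfies (U) if $\sup_p|H(x,p)-H(y,p)|\to0$ uniformly as $|x-y|\to0$. We use stability of viscosity solutions and the following standard facts. See [F, DFIZ, CFZZ] for (F1)–(F3), and [BI, DI] for (F4).

**(F1)** For continuous $f$, the viscosity subsolutions of $H(x,Du)=f$ are exactly the Lipschitz a.e. subsolutions. Their mollifications satisfy $H\le f+o(1)$ uniformly.

**(F2)** Let $H$ be superlinear, with Lagrangian $L$ and $c_0=0$. Then $v$ is a subsolution of $H=f$ if and only if
$$v(\xi(t))-v(\xi(0))\le\int_0^t\big(L(\xi,\dot\xi)+f(\xi)\big)$$
for all $t>0$ and all absolutely continuous curves $\xi$. Every $u\in\mathcal S$ satisfies
$$u(y)=\inf_{\xi(1)=y}\Big\{u(\xi(0))+\int_0^1L(\xi,\dot\xi)\Big\}.$$

**(F3)** For mechanical $H$, the set $\mathcal S$ consists of the functions $\min_{y\in A}\{\phi(y)+d_V(y,\cdot)\}$ with $\phi\in C(A)$. Each $w\in\mathcal S$ is obtained from $\phi=w|_A$.

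**(F4)** Under (U), for $\lambda>0$ the equation $\lambda u+H(x,Du)+\varepsilon\mathcal Lu=0$ has a continuous solution, with $|\lambda u|\le M:=\max|H(\cdot,0)|$.

**Lemma 1.** Let $\varepsilon>0$. Let $u$ be a subsolution and $v$ a supersolution, with continuous right-hand sides $f_1$ and $f_2$. Assume (U), or that one of $u,v$ is Lipschitz. Then at some maximum point $\bar x$ of $u-v$,
$$\varepsilon\mathcal L(u-v)(\bar x)\le f_1(\bar x)-f_2(\bar x).$$

*Proof.* Let $(x,y)$ maximize $u(x)-v(y)-j|x-y|^2$, and put $p=2j(x-y)$. Translating both points by $\pm z$ shows that $\delta_zv(y)-\delta_zu(x)\ge0$. The viscosity inequalities give
$$\frac\varepsilon2\int(\delta_zv(y)-\delta_zu(x))\,d\nu\le f_1(x)-f_2(y)+H(y,p)-H(x,p).$$
The last difference tends to zero as $j\to\infty$, by (U) or because $p$ is bounded. Apply Fatou's lemma along a subsequence. ∎

By (6), two solutions of (3) therefore coincide if (U) holds or if one of them is Lipschitz.

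Call $H$ *tame* if it is superlinear, satisfies (U), and satisfies (H$_\beta$) with $\theta,K$ independent of $R$. Mechanical Hamiltonians with $V\in C^\beta$ are tame.

**Lemma 2.** Let $H$ be tame, assume (N$_\gamma$), and let $0\le\varepsilon\le1$. Then (3) has a solution. There are $C_0,C_1$, independent of $\varepsilon$, such that every solution satisfies $|c_\varepsilon|\le M$ and
$$\delta_zu_\varepsilon\le C_0|z|^\gamma,\qquad H(x,Du_\varepsilon)\le c_\varepsilon+C_1\varepsilon.\tag{7}$$
In particular, the solutions are equi-Lipschitz.

*Proof.* Let $u$ be a continuous solution of $\lambda u+H+\varepsilon\mathcal Lu=c$, with $\lambda\ge0$. Choose $C_0$ with $\theta C_0^2>4K$, and suppose that $\delta_zu(x)>C_0|z|^\gamma$ somewhere. Maximize
$$u(x+z)+u(x-z)-2u(y)-C_0|z|^\gamma-j|x-y|^2.$$
The maximum is bounded below by a positive constant. Hence, along a subsequence $j\to\infty$, we have $x-y\to0$ and $z\to\bar z\ne0$.

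The test gradients at $x\pm z$ and $y$ are $p\pm q$ and $p$, where
$$p=j(x-y),\qquad q=\tfrac12C_0\gamma|z|^{\gamma-2}z.$$
Translating $x$ and $y$ together shows that the second differences of $u$ at $x+z$ and $x-z$ sum to at most twice the one at $y$.

Add the two subsolution inequalities and subtract twice the supersolution inequality. The nonlocal terms and the $\lambda$-terms contribute nonnegative amounts. Therefore
$$H(x+z,p+q)+H(x-z,p-q)-2H(y,p)\le0.$$
By (4) and (U), we get $\frac14\theta C_0^2|\bar z|^\beta\le K|\bar z|^\beta$, a contradiction.

Applying the resulting bound at a minimum point of $u$ gives $\operatorname{osc}u\le C$. Thus $\delta_zu\le C\min(1,|z|^\gamma)$, and $\mathcal Lu\ge-C_1$. It follows that $H(x,Du)\le c-\lambda u+C_1\varepsilon$ in the viscosity sense.

For $\lambda=0$ this proves (7), and testing with constants gives $|c|\le M$. The same estimate shows that the solutions in (F4) are equi-Lipschitz. Subtracting $u(0)$ and letting $\lambda\to0$ along a subsequence gives a solution of (3). ∎

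**Lemma 3.** It suffices to prove Theorem A for tame $H$.

*Proof.* Choose $R>1$ with $H>M+1$ for $|p|\ge R-1$. Put
$$\Phi(p)=\max_xH(x,p)+\Lambda\big(|p|^2-(R+1)^2\big),\qquad \tilde H=\max(H,\Phi).$$
For large $\Lambda\ge1$, we have $\tilde H=H$ when $|p|\le R$, and $\tilde H=\Phi$ when $|p|\ge R+1$. So (U) holds, and $\tilde H\ge|p|^2-C$.

We check (4) for $\tilde H$. If $\tilde H(x,p)=\Phi(p)$, its left side is at least $\delta_q\Phi(p)\ge2|q|^2$. Otherwise $|p|\le R+1$ and $\tilde H(x,p)=H(x,p)$. The left side is then at least $2|q|^2-C'$, which suffices for $|q|^2\ge C'$. For the remaining $q$, use (4) for $H$. Thus $\tilde H$ is tame.

When $C_1\varepsilon\le1$, the solutions for $\tilde H$ are $(R-1)$-Lipschitz. They therefore solve (3) for $H$, and are its only solutions for $\varepsilon>0$. The same gradient bound shows that $c_0$ and $\mathcal S$ are unchanged.

Clearly $\mathcal M(H)\subset\mathcal M(\tilde H)$. Conversely, let $\mu\in\mathcal M(\tilde H)$ and $\varphi\in C^1$. Test $\mu$ with $(1-t)w_j+t\varphi$, where the $w_j$ are mollifications of some $w\in\mathcal S$. For small fixed $t>0$ the gradient has norm at most $R$, so
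$$c_0\le(1-t)(c_0+o(1))+t\int H(x,D\varphi)\,d\mu.$$
Letting $j\to\infty$ gives $\mu\in\mathcal M(H)$. ∎

## 3. Semiconvex test functions

In this section and the next, $H$ is tame. Subtracting a constant, we assume $c_0=0$.

**Lemma 4.** Suppose $f$ is continuous and $\int f\,d\mu>0$ for all $\mu\in\mathcal M$. Then there are $t>0$ and $\psi\in C^1$ with $H(x,D\psi)\le tf$.

*Proof.* Suppose not. For each $t>0$, the set
$$\{\phi\in C(\mathbb T^n):\ \phi>H(\cdot,D\psi)-tf\ \text{ for some }\psi\in C^1\}$$
is open and convex, and does not contain $0$. It is stable under adding nonnegative functions. The Hahn–Banach theorem gives a probability measure $\mu_t$ such that
$$\int H(x,D\psi)\,d\mu_t\ge t\int f\,d\mu_t\quad\text{for all }\psi\in C^1.$$
Taking for $\psi$ mollifications of an element of $\mathcal S$ gives $\int f\,d\mu_t\le0$. Any weak limit $\mu$ as $t\to0$ lies in $\mathcal M$ and has $\int f\,d\mu\le0$, a contradiction. ∎

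Since $H=0$ has no strict $C^1$ subsolution, the case $f=-1$ shows that $\mathcal M\ne\emptyset$.

**Lemma 5.** There is $C_2$, depending only on $H$, with the following property. Each $w\in\mathcal S$ has an associated subsolution $\hat w$ of $H=0$ such that:

(i) $\delta_z\hat w\ge-C_2|z|^\gamma$ for $|z|\le1$.

(ii) For every $u\in\mathcal S$, each maximum point of $\hat w-u$ is a maximum point of $w-u$.

(iii) For $f$ as in Lemma 4, there are smooth functions $\varphi_\varepsilon\to\hat w$ uniformly such that, for small $\varepsilon$,
$$H(x,D\varphi_\varepsilon)\le\varepsilon f,\qquad \delta_z\varphi_\varepsilon\ge-C_2|z|^\gamma\quad(|z|\le1).$$

*Proof.* Write the maximizing momenta for $L(x\pm z,v\pm e)$ as $p\pm q$. Then (4) gives
$$L(x+z,v+e)+L(x-z,v-e)-2L(x,v)\le 2q\cdot e-\theta|q|^2+K|z|^\beta\le\frac{|e|^2}\theta+K|z|^\beta.$$

Let $\phi$ be continuous, with $|\delta_z\phi|\le|z|^\beta$ for $|z|\le1$. For a continuous function $v$, define
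$$T_\phi v(x)=\sup_{\xi(0)=x}\Big\{v(\xi(1))-\int_0^1\big(L(\xi,\dot\xi)+\phi(\xi)\big)\Big\}.$$
If $v$ is a subsolution of $H=\phi$, then (F2) gives $T_\phi v\le v$. The same holds for the corresponding operators with any time $s>0$. These commute with the monotone operator $T_\phi$, so $T_\phi v$ is again a subsolution by (F2).

For $0<|z|\le1$, put $\tau=|z|^{1-\beta/2}$. Compare an almost optimal curve $\xi$ with the curves $\xi(s)\pm(1-s/\tau)_+z$. This gives
$$\delta_zT_\phi v\ge-\tau\Big(\frac{|z|^2}{\theta\tau^2}+(K+1)|z|^\beta\Big)=-C_2|z|^\gamma,\qquad C_2=\theta^{-1}+K+1.$$

Set $\hat w=T_0w$. Then (i) holds. For $u\in\mathcal S$, (F2) gives
$$\max(\hat w-u)=\sup_\xi\Big\{w(\xi(1))-u(\xi(0))-\int_0^1L\Big\}=\max(w-u).$$
Together with $\hat w\le w$, this proves (ii).

For (iii), compactness of $\mathcal M$ provides a smooth $f_1<f$ that still satisfies the hypothesis of Lemma 4. Take $t,\psi$ for $f_1$. By convexity, for $\varepsilon<t$ the function
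$$v_\varepsilon=(1-\varepsilon/t)w+(\varepsilon/t)\psi$$
is a subsolution of $H=\varepsilon f_1$. So is $T_{\varepsilon f_1}v_\varepsilon$. For small $\varepsilon$, this function satisfies the second-difference bound and is within $O(\varepsilon)$ of $\hat w$. Let $\varphi_\varepsilon$ be a sufficiently fine mollification of it. ∎

## 4. Proof of Theorem A

For $0<r<1$, let $\mathcal L^r$ be the part of $\mathcal L$ coming from $|z|>r$. It is a bounded operator on $C(\mathbb T^n)$. Put
$$\eta(r)=\tfrac12\int_{|z|\le r}|z|^\gamma\,d\nu,$$
which tends to zero with $r$. If $v$ is continuous and $\delta_zv\le C_0|z|^\gamma$, then
$$\mathcal L^rv-C_0\eta(r)\ \uparrow\ \mathcal Lv\qquad\text{as }r\downarrow0.\tag{8}$$
By Lemma 2, this applies to $u_\varepsilon$ and to every $w\in\mathcal S$. In particular, $J$ is well defined.

**Compactness.** Put $a_\varepsilon=c_\varepsilon/\varepsilon$. Mollifying in (7) and integrating against some $\mu\in\mathcal M$ gives $a_\varepsilon\ge-C_1$.

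Next take $w,f,\varphi_\varepsilon$ as in Lemma 5, and let $x_\varepsilon$ minimize $u_\varepsilon-\varphi_\varepsilon$. Then $\delta_zu_\varepsilon(x_\varepsilon)\ge-C_2|z|^\gamma$ for $|z|\le1$. The supersolution inequality, divided by $\varepsilon$, gives
$$a_\varepsilon\le f(x_\varepsilon)+\mathcal L^ru_\varepsilon(x_\varepsilon)+C_2\eta(r).\tag{9}$$
Taking $f=1$ bounds $a_\varepsilon$ from above.

Thus every sequence $\varepsilon\to0$ has a subsequence along which $a_\varepsilon\to a\in\mathbb R$ and $u_\varepsilon\to u$ uniformly. By stability, $u\in\mathcal S$. We work along such a subsequence.

**Step 1: $J(u)\le a$.** By (8), $u_\varepsilon$ is a subsolution of the first-order equation
$$H(x,Dv)=\varepsilon\big(a_\varepsilon-\mathcal L^ru_\varepsilon+C_0\eta(r)\big),$$
whose right side is continuous. Mollifying and integrating against $\mu\in\mathcal M$ gives
$$\int\big(\mathcal L^ru_\varepsilon-C_0\eta(r)\big)\,d\mu\le a_\varepsilon.$$
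Let $\varepsilon\to0$. Then let $r\to0$, using (8) and monotone convergence.

**Step 2.** We claim that for every $w\in\mathcal S$ with $J(w)<\infty$, there is a maximum point $\bar x$ of $w-u$ such that
$$J(w)\ge a+\mathcal L(w-u)(\bar x).\tag{10}$$

Fix $r$ and put
$$f=J(w)-\mathcal L^rw+C_0\eta(r)+r.$$
By (8), $\int f\,d\mu\ge r$ for all $\mu\in\mathcal M$, so (9) applies. A cluster point $x_r$ of $x_\varepsilon$ maximizes $\hat w-u$, and hence $w-u$. Passing to the limit in (9) gives
$$a+\mathcal L^r(w-u)(x_r)\le J(w)+(C_0+C_2)\eta(r)+r.$$
The integrand defining $\mathcal L^r(w-u)(x_r)$ is nonnegative, and $C_2$ does not depend on $r$. Let $r\to0$ along a sequence with $x_r\to\bar x$. Fatou's lemma gives (10).

**Conclusion.** By (6) and (10), $J\ge a$ on $\mathcal S$, with equality only when $w-u$ is constant. By Step 1, equality holds at $u$. Hence $a=\min J$, and $u$ is the unique normalized minimizer. Neither depends on the subsequence. ∎

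## 5. Proof of Theorem B

Both counterexamples use the following lemma.

**Lemma 6.** Let $G_\varepsilon$ be continuous real functions on a nonempty complete metric space, and let $s<t$. Suppose that $\limsup_{\varepsilon\to0}G_\varepsilon\le s$ on a dense set, and that $\liminf_{\varepsilon\to0}G_\varepsilon\ge t$ on a dense set. Then $G_\varepsilon$ fails to converge on a residual set.

*Proof.* Choose $s<s'<t'<t$. For each $j$, the sets $\bigcup_{\varepsilon<1/j}\{G_\varepsilon<s'\}$ and $\bigcup_{\varepsilon<1/j}\{G_\varepsilon>t'\}$ are open and dense. Apply Baire's theorem. ∎

**Dependence on $V$.** The projection of $\nu$ to $\mathbb T^n$ dominates $\kappa\,dx$ for some $\kappa>0$. Let $(u,c)$ and $(\tilde u,\tilde c)$ solve (3) for continuous potentials $V$ and $\tilde V$. Applying Lemma 1 in both directions gives
$$|c-\tilde c|\le\|V-\tilde V\|_\infty,\qquad \varepsilon\kappa\operatorname{osc}(u-\tilde u)\le2\|V-\tilde V\|_\infty.$$
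Lemma 2 gives solutions for smooth $V$. By approximation, (3) has a unique solution for every continuous $V$, and it depends continuously on $V$.

**The space of potentials.** Put $\beta=2\sigma-2$. Fix a smooth $V_0\ge0$ with exactly two zeros $y_1,y_2$, and set $t=\frac12d_{V_0}(y_1,y_2)$. Let $\mathcal C$ be the cone of smooth nonnegative functions vanishing near both points.

We apply Lemma 6 to $G_\varepsilon=u_\varepsilon(y_1)-u_\varepsilon(y_2)$ on the $C^\beta$-closure of $V_0+\mathcal C$. It suffices to show that $\lim G_\varepsilon\ge t$ on a dense set. Exchanging $y_1$ and $y_2$ then gives $\lim G_\varepsilon\le-t$ on a dense set.

**A criterion.** Let $V\in V_0+\mathcal C$. By (F3), $\mathcal S$ consists, up to constants, of the functions
$$w_s=\min\{s+d_V(y_1,\cdot),\ d_V(y_2,\cdot)\},\qquad |s|\le d_V(y_1,y_2).$$
Testing with $\varphi=0$ shows that $\mathcal M$ consists of the probability measures on $\{y_1,y_2\}$. Hence
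$$J(w_s)=\max(J_1(s),J_2(s)),\qquad J_i(s)=\mathcal Lw_s(y_i).$$
The function $J_2$ is nonincreasing, because $w_s$ is nondecreasing in $s$ and $w_s(y_2)=0$.

If $J_1(t)\le J_2(t)$, then $J(w_s)\ge J(w_t)$ for all $s\le t$. The unique minimizer therefore has $s\ge t$, and Theorem A gives $\lim G_\varepsilon\ge t$.

**Density.** Let $\chi\ge0$ be smooth, radial, nonzero and supported in $1<|x|<2$. For $\tau>0$ and a large fixed $j_0$, put
$$V_N=V+\tau\sum_{j=j_0}^N2^{-j\beta}\chi\big(2^j(x-y_1)\big).$$
For $i=0,1,2$, the $i$-th derivatives of the perturbation are bounded by $C\tau|x-y_1|^{\beta-i}$. Hence $\|V_N-V\|_{C^\beta}\le C\tau$, uniformly in $N$.

Consider $w_t$ for the potential $V_N$. The $V_N$ are uniformly bounded and equal $V$ near $y_2$. Thus $w_t(y_2+z)\le C\min(1,|z|^2)$, and $J_2(t)\ge-C$.

On a ball around $y_1$ independent of $N$, we have $w_t=t+d_{V_N}(y_1,\cdot)$. If $2^{1-j}\le|z|<2^{2-j}$ and $j_0\le j\le N$, every path from $y_1$ to $y_1+z$ crosses the $j$-th annulus. Therefore
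$$d_{V_N}(y_1,y_1+z)\ge c\sqrt\tau\,2^{-j(1+\beta/2)}=c\sqrt\tau\,2^{-j\sigma}.$$
This shell has $\nu$-measure $c\,2^{j\sigma}$. Summing gives $J_1(t)\le C-c\sqrt\tau\,N$, with constants independent of $N$.

The criterion therefore holds for large $N$. Since $\tau$ is arbitrary, density follows. ∎

## 6. Proof of Theorem C

Here $\beta=\gamma=2$.

**Estimates.** Let $u$ be a classical solution, and choose $C_0$ with $C_0^2>\|D^2V\|_\infty$. At a positive maximum of $\delta_zu(x)-C_0|z|^2$ we have $z\ne0$ and
$$Du(x\pm z)=Du(x)\pm C_0z,\qquad(-\Delta+\mathcal L)\delta_zu(x)\ge0.$$
Applying $\delta_z$ to (5) gives $C_0^2|z|^2\le\delta_zV(x)$, which is impossible. So $D^2u\le C_0I$. By periodicity, $|u|+|Du|\le C$ and $\mathcal Lu\ge-C$.

Evaluating (5) on $A$ and at a minimum of $u$ gives $-C\varepsilon\le c_\varepsilon\le0$.

**Existence and uniqueness.** Fix $\varepsilon$ and use the method of continuity for the potentials $sV$, $0\le s\le1$. We have
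$$\|\mathcal Lu\|_{C^{1/2}}\le C\eta(r)\|u\|_{C^{2,1/2}}+C_r\|u\|_{C^{1/2}}.$$
With the gradient bound, Schauder estimates and interpolation give an a priori $C^{2,1/2}$ bound.

The same inequality shows that the linearization
$$(v,c)\mapsto-\varepsilon\Delta v+\varepsilon\mathcal Lv+Du\cdot Dv-c,\qquad v(0)=0,$$
is a compact perturbation of an isomorphism. It is also injective. Indeed, for an element of the kernel, evaluation at a maximum and a minimum of $v$ gives $c=0$, and then (6) gives $v=0$. This proves existence. The same maximum argument, applied to a difference of solutions, proves uniqueness.

**The limit.** Take a subsequence with $u_\varepsilon\to u\in\mathcal S$ and $a_\varepsilon=c_\varepsilon/\varepsilon\to a$.

Since $V\ge0$ is $C^2$, we have $|DV|^2\le CV$, so $\sqrt V$ is Lipschitz. Every $w\in\mathcal S$ therefore satisfies
$$|w(x+z)-w(x)|\le C\min(1,|z|^2)\qquad(x\in A).$$
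In particular, $\mathcal Lw$ is continuous on $A$.

**Step 1: $J(u)\le a$.** Center coordinates at $x_0\in A$, and put $B_s=\sqrt{D^2V(x_0)}+sI$ for $s>0$. Near $0$ we have $2V(y)\le|B_sy|^2$. Integrating the bound $|Du|\le|B_sy|$ along $\tau\mapsto e^{-\tau B_s}y$ gives
$$u(y)-u(0)\le\tfrac12B_sy\cdot y.$$
Hence $u-\frac12B_{2s}y\cdot y$ has a strict local maximum at $0$.

Let $x_\varepsilon\to x_0$ be local maximum points of $u_\varepsilon-\frac12B_{2s}y\cdot y$. At these points $\frac12|Du_\varepsilon|^2\ge V$, so
$$a_\varepsilon\ge-\operatorname{tr}B_{2s}+\mathcal L^ru_\varepsilon(x_\varepsilon)-C_0\eta(r).$$
Letting $\varepsilon$, then $r$, then $s$ tend to zero gives
$$\mathcal Lu-g\le a\quad\text{on }A.\tag{11}$$

**Step 2.** We claim that for each $w\in\mathcal S$ there is a maximum point $\bar x\in A$ of $w-u$ with
$$\mathcal Lu(\bar x)-g(\bar x)\ge a.\tag{12}$$

Fix $0<t<1$. Take $\hat w$ from Lemma 5, and let $x_\varepsilon$ minimize $u_\varepsilon-t\hat w$. At this point,
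$$|Du_\varepsilon|^2\le2t^2V,\qquad\delta_zu_\varepsilon\ge-C\min(1,|z|^2).$$
Equation (5) gives $(1-t^2)V(x_\varepsilon)\le C\varepsilon$. Along a subsequence, $x_\varepsilon$ tends to a maximum point $x_t\in A$ of $t\hat w-u$. Constants may now depend on $t$.

*Rescaling.* Define
$$U_\varepsilon(y)=\frac{u_\varepsilon(x_\varepsilon+\sqrt\varepsilon y)-u_\varepsilon(x_\varepsilon)}\varepsilon,\qquad P_\varepsilon(y)=\frac{V(x_\varepsilon+\sqrt\varepsilon y)}\varepsilon.$$
Define $W_\varepsilon$ from $\hat w$ as $U_\varepsilon$ is defined from $u_\varepsilon$. Then
$$U_\varepsilon\ge tW_\varepsilon,\qquad|DW_\varepsilon|\le\sqrt{2P_\varepsilon}\le C(1+|y|),\qquad D^2U_\varepsilon\le C_0I,\qquad|DU_\varepsilon(0)|\le C.$$
In particular,
$$|U_\varepsilon(y)|\le C(1+|y|^2)\quad\text{on }\mathbb R^n.\tag{13}$$

Along a subsequence, $U_\varepsilon,W_\varepsilon,P_\varepsilon$ converge locally uniformly to $U,W,P$. By semiconcavity, $DU_\varepsilon\to DU$ a.e. and locally boundedly. The limit $P$ is a nonnegative polynomial of degree at most two. Its Hessian is $B^2$, where $B=\sqrt{D^2V(x_t)}$.

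*The nonlocal term.* For $\zeta\in C_c^\infty(\mathbb R^n)$, put
$$m_\varepsilon(z)=\int\delta_zu_\varepsilon(x_\varepsilon+\sqrt\varepsilon y)\,\zeta(y)\,dy.$$
This is uniformly bounded, and also $|m_\varepsilon(z)|\le C|z|^2$. For $|z|\ge\sqrt\varepsilon$, the second bound follows from (13). For $|z|\le\sqrt\varepsilon$, it follows from
$$m_\varepsilon(z)=\varepsilon\int U_\varepsilon\,\delta_{z/\sqrt\varepsilon}\zeta\,dy.$$
Moreover $m_\varepsilon(z)\to\delta_zu(x_t)\int\zeta$ for each $z$.

By dominated convergence, the rescaled nonlocal term tends in distributions to the constant $\mathcal Lu(x_t)$. Thus
$$\tfrac12|DU|^2-P-\Delta U=E,\qquad E:=a-\mathcal Lu(x_t).$$
Since $U$ is locally Lipschitz, elliptic regularity makes it smooth. The function $\Phi=e^{-U/2}$ solves $2\Delta\Phi=(P+E)\Phi$.

*The bound $E\le-\operatorname{tr}B$.* Translate so that $P=\frac12k_0^2+\frac12|By|^2$ with $k_0\ge0$. Write $y=y'+y''$, with $y'\in\operatorname{ran}B$ and $y''\in\ker B$.

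Integrate $|DW|\le k_0+|By|$ along $e^{-\tau B}y$, and then along the segment from $y''$ to $0$. This gives
$$|W(y)|\le\tfrac12By\cdot y+C|y'|+k_0|y''|+C.$$
For $k>k_0$, put
$$Z=\tfrac12By\cdot y+k\sqrt{1+|y''|^2},\qquad\Psi=e^{-Z/2}.$$
Since $U\ge tW$ and $t<1$, we have $U+Z\ge c|y|-C$. Thus $\Phi\Psi$ decays exponentially. Also,
$$2\Delta\Psi=\big(\tfrac12|DZ|^2-\Delta Z\big)\Psi\le\big(\tfrac12|By|^2+\tfrac12k^2-\operatorname{tr}B\big)\Psi.$$

Test the equation for $\Phi$ against $\Psi$ times a cutoff at radius $R$, putting both derivatives on the test function. The cutoff errors vanish as $R\to\infty$, since $DZ$ grows at most linearly. We obtain
$$\big(E+\operatorname{tr}B+\tfrac12k_0^2-\tfrac12k^2\big)\int\Phi\Psi\le0.$$
Letting $k\downarrow k_0$ proves $E\le-\operatorname{tr}B$. This is (12) at $x_t$.

Finally, let $t\uparrow1$. A cluster point $\bar x\in A$ of $x_t$ maximizes $\hat w-u$, and hence $w-u$. It satisfies (12) by continuity on $A$.

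**Conclusion.** By (12),
$$J(w)\ge\mathcal Lw(\bar x)-g(\bar x)\ge a+\mathcal L(w-u)(\bar x).$$
Together with (11) and (6), this gives convergence exactly as in Section 4.

For the last assertion, take $\mathcal Lu=\alpha(u-\int u)$. The solution of (2) is $u_\varepsilon-\int u_\varepsilon-a_\varepsilon/\alpha$, so it converges to $v=u-\int u-a/\alpha$.

By (11), $v\le g/\alpha$ on $A$. Hence $v\le v^*$ by (F3). By (12) with $w=v^*$, there is a maximum point $\bar x\in A$ of $v^*-v$ where
$$v(\bar x)\ge g(\bar x)/\alpha\ge v^*(\bar x).$$
Thus $v=v^*$. ∎

## 7. Proof of Theorem D

We work on $(\mathbb R/2\pi\mathbb Z)^2$ with coordinates $(x,y)$. Rescaling to the unit torus preserves the form of $H$ and multiplies $\alpha$ by a constant, which is harmless because $\alpha$ is arbitrary.

Choose an integer $m$ with $2m>k$, so that $m\ge2$. Put $\rho=1/(288m)$ and
$$b=\big(\sin x\cos y,\ -\sin y\,(\cos x-1+\rho)\big).$$
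The flow commutes with the reflections $x\mapsto-x$ and $y\mapsto-y$. The grid $\Gamma=\{\sin x\sin y=0\}$ consists of the heteroclinic cycle
$$P_1=(0,0)\to P_2=(\pi,0)\to P_3=(\pi,\pi)\to P_4=(0,\pi)\to P_1$$
and its reflections. The expansion rates at these saddles are
$$(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(1,\ 2-\rho,\ 1,\ \rho).$$

The weak contraction at $P_1$ is what drives the example. A noisy trajectory leaves $P_1$ at distance about $\varepsilon^{\rho/2}$ from $\Gamma$, so it detects potentials that vanish to high order on $\Gamma$. We make this rigorous with barriers.

Off $\Gamma$, the flow has the smooth first integral
$$h=\text{const}\cdot|\sin(x/2)|^\rho\,|\cos(x/2)|^{2-\rho}\,|\sin y|,\qquad\max h=1.$$
It vanishes exactly on $\Gamma$, and every value in $(0,1)$ is regular.

Fix a smooth $V_0\ge0$ that is positive exactly on $\{\frac14<h<\frac34\}$. Let $\zeta\ge0$ be a smooth function of $h$, equal to $1$ for $h\le\frac13$ and to $0$ for $h\ge\frac12$. Put
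$$W=\zeta\,(\sin x\sin y)^{2m}.$$

Let $\mathcal C$ be the cone of smooth nonnegative functions vanishing near $\Gamma$ and on $\{h\ge\frac34\}$. Set $X=V_0+\overline{\mathcal C}$, with closure in $C^k$. Since $2m>k$, cutting off the function $s^{2m}$ near $s=0$ shows that $W\in\overline{\mathcal C}$.

For $V\in X$ we have $c_0=0$, because $H(\cdot,0)\le0$ and $H(P_1,\cdot)\ge0$. Let $v_\varepsilon$ solve (2) with $\lambda=\alpha\varepsilon$. By comparison, $v_\varepsilon\ge0$, and $v_\varepsilon$ depends continuously on $V$.

**Claim 1.** Let $0<s<1$, and let $\Omega=\{h<s\}$ or $\Omega=\{h>s\}$. If $V=0$ on $\Omega$, then $v_\varepsilon\to0$ pointwise in $\Omega$.

*Proof.* Choose a smooth function $\phi\le1$ of $h$ that is constant near $\Gamma$, positive in $\Omega$, and vanishes with nonzero gradient on $\partial\Omega$. Then $b\cdot D\phi=0$. The function $z=-4\varepsilon\log\phi$ satisfies
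$$H(\cdot,Dz)-\varepsilon\Delta z=4\varepsilon^2\,\frac{|D\phi|^2+\phi\Delta\phi}{\phi^2}\ge-C\varepsilon^2\quad\text{in }\Omega.\tag{14}$$
The function $v_\varepsilon-z$ attains its maximum inside $\Omega$, and there $\alpha v_\varepsilon\le C\varepsilon$. Since $z\ge0$, it follows that $0\le v_\varepsilon\le z+C\varepsilon/\alpha$ in $\Omega$. ∎

Put $\ell=\log(1/\varepsilon)$ and
$$\mathcal A\psi=b\cdot D\psi+\varepsilon\Delta\psi-\tfrac\varepsilon2|D\psi|^2.$$

**Claim 2.** Suppose $V\ge\tau W$ for some $\tau>0$. There are a neighborhood $N\subset\{h<\frac14\}$ of $\Gamma$ and smooth functions $\psi=\psi_\varepsilon$ on $N$ such that, for small $\varepsilon$,
$$\mathcal A\psi+V/\varepsilon\ge\rho/5\quad\text{in }N.\tag{15}$$
Moreover $\psi=O(\ell)$ uniformly on $N$, and in $C^2$ on compact subsets of $N\setminus\Gamma$.

*Proof.* **Geometry.** Let $\xi_i$ be the coordinate along the outgoing edge at $P_i$. These coordinates are $x$, $y$, $x-\pi$ and $y-\pi$. Let $Q_i$ be the square of half-side $2r$ centered at $P_i$.

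Let $N$ be the $r/2$-neighborhood of $\Gamma$. It consists of four corner squares of half-side $r/2$ and strips along the edges. Fix $r$ so small that:

* $N\subset\{h<\frac14\}$;
* $\xi_i\,b\cdot D\xi_i\ge\frac12\lambda_i\xi_i^2$ on $Q_i$;
* $|b\cdot Dy|\le2\rho|y|$ on $Q_1$;
* on each closed strip, the component of $b$ in the direction of the cycle is positive.

All functions below are invariant under both reflections. It therefore suffices to treat the strips from $P_i$ to $P_{i+1}$, with indices modulo $4$.

**Local functions.** On $Q_i$, put
$$f_i=\log(1+s^2),\qquad s^2=\lambda_i\xi_i^2/(8\varepsilon).$$
For small $r$ and $\varepsilon$ we have $0\le f_i\le\ell$. Also $\sqrt\varepsilon\,|Df_i|\le C$, and
$$\mathcal Af_i\ge\frac{\lambda_i}4\cdot\frac{4s^2(1+s^2)+1-2s^2}{(1+s^2)^2}\ge\frac{\lambda_i}4.$$

On $Q_1$, also put
$$f_0=9\log(1+\vartheta y^{2m}/\varepsilon),$$
where $\vartheta>0$ will depend on $\tau$ but not on $\varepsilon$. Then $f_0=O(\ell)$, and
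$$b\cdot Df_0\ge-36m\rho=-\tfrac18,\qquad|Df_0|^2+|D^2f_0|=O(\varepsilon^{-1/m}).$$

**Gluing.** Let $\chi$ be a smooth even cutoff, equal to $1$ on $[-r,r]$, supported in $(-2r,2r)$ and nonincreasing on $[0,\infty)$. Let $\chi_i$ be the translate of $\chi(x)\chi(y)$ to $P_i$. On strip $i$ these cutoffs depend only on the coordinate along the edge, and
$$b\cdot D\chi_i\le0\le b\cdot D\chi_{i+1}.$$

On strip $i$, choose a smooth function $e_i$ of that coordinate, nondecreasing along the flow. Take it equal to $0$ near the start of the strip and to $1$ near the end. Require $b\cdot De_i\ge c>0$ wherever the distance along the edge to both saddles is at least $r$.

Define $G=2(i-1)$ on the corner square at $P_i$. On strip $i$, set
$$G=2(i-1)+(1-\chi_i)+e_i-8\chi_1\mathbf 1_{\{i=4\}}.$$
The pieces agree near their junctions, including at the return to $P_1$, so $G$ is smooth on $N$. Put
$$\psi=\ell G+\sum_{i=1}^4\chi_if_i+\chi_1f_0.$$
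The stated size bounds hold, because the lines $\{\xi_i=0\}$ and $\{y=0\}$ lie in $\Gamma$.

**Verification.** We have $\sqrt\varepsilon D\psi=\sum_i\chi_i\sqrt\varepsilon Df_i+o(1)$ and $\varepsilon\Delta\psi=\sum_i\chi_i\varepsilon\Delta f_i+o(1)$. The $\chi_i$ have disjoint supports, and $\chi_i^2\le\chi_i$. Hence
$$\mathcal A\psi\ge\frac\rho4\sum_{i=1}^4\chi_i+T-o(1),\qquad T=\ell\,b\cdot DG+\sum_{i=1}^4f_i\,b\cdot D\chi_i+f_0\,b\cdot D\chi_1.$$

On the corner squares, $T=0$. On strip $i$,
$$T=\ell\,b\cdot De_i+(\ell-f_i)|b\cdot D\chi_i|+f_{i+1}\,b\cdot D\chi_{i+1}+T_i,$$
where $f_5=f_1$ and $\chi_5=\chi_1$. The first three terms are nonnegative. The last term is as follows.

* $T_2=T_3=0$.
* $T_4=(f_0-8\ell)\,b\cdot D\chi_1\ge0$ for small $\varepsilon$, since $f_0\ge9\ell-C$ where $D\chi_1\ne0$ on that strip.
* $T_1=f_0\,b\cdot D\chi_1\ge-C\vartheta y^{2m}/\varepsilon\ge-V/\varepsilon$ for small $\vartheta$, since $W\ge cy^{2m}$ on that strip.

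At every point of $N$, either some $\chi_i=1$ or $b\cdot De_i\ge c$. Since $\ell\to\infty$, inequality (15) follows. ∎

**Proof of (a).** Fix $\kappa>0$ with $\alpha\kappa<\rho/5$ and $\kappa^2|D\zeta|^2\le V_0$. This constant is independent of $\tau$.

Suppose $V\ge V_0+\tau W$. Let $\zeta_1\in C_c^\infty(N)$ equal $1$ near $\Gamma$, and put
$$z=\kappa\zeta+\varepsilon\zeta_1\psi.$$
We check that $\alpha\varepsilon z+H(\cdot,Dz)-\varepsilon\Delta z\le0$ for small $\varepsilon$.

* Near $\Gamma$, the expression equals $\varepsilon(\alpha\kappa+o(1)-\mathcal A\psi-V/\varepsilon)$, which is negative by (15).
* On $\{h\ge\frac12\}$, it equals $-V$.
* The remaining points lie in a compact subset of $\{0<h\le\frac12\}$, where $V>0$. Since $b\cdot D\zeta=0$, the expression there equals $\frac12\kappa^2|D\zeta|^2-V+o(1)\le-\frac12V+o(1)$.

By comparison, $v_\varepsilon\ge z$. Hence $\liminf v_\varepsilon(P_1)\ge\kappa$.

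Such potentials are dense in $X$, because $X+\tau W\subset X$ for every $\tau>0$. On the dense set $V_0+\mathcal C$, Claim 1 gives $v_\varepsilon(P_1)\to0$. By Lemma 6, $v_\varepsilon(P_1)$ fails to converge for some $V\in X$.

For the same $V$, Claim 1 gives $v_\varepsilon\to0$ on $\{h>\frac34\}$. So no choice of additive constants restores convergence.

**Proof of (b).** Take instead $V_0=0$ and $\zeta\equiv1$, and let $\mathcal C$ consist of all smooth nonnegative functions vanishing near $\Gamma$. The constant $c_\varepsilon$ in (1) depends continuously on $V$.

For $V\in\mathcal C$, test (1) at a maximum of $u_\varepsilon+4\varepsilon\log\phi$. Inequality (14) gives $c_\varepsilon\ge-C\varepsilon^2$.

If $V\ge\tau W$, then $V>0$ off $\Gamma$. Testing (1) at a minimum of $u_\varepsilon-\varepsilon\zeta_1\psi$ and using (15) gives $c_\varepsilon\le-\rho\varepsilon/5$ for small $\varepsilon$.

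Both classes are dense in $\overline{\mathcal C}$. Apply Lemma 6 to $c_\varepsilon/\varepsilon$. ∎

The construction needs $k$ finite. It does not decide whether Theorem D holds with a $C^\infty$ Hamiltonian.
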